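\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\C{{\bf C}}\def\P{{\bf P}}\def\F{{\bf F}}
\def\cO{\mathcal O}\def\cT{\mathcal T}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\cS{\mathcal S}\def\cM{\mathcal M}\def\cE{\mathcal E}
\def\eps{\varepsilon}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}

\title{Enriques manifolds in mixed characteristic and their Brauer groups}
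\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the reduction of Enriques manifolds of dimension at least four, of
arbitrary deformation type, at a prime $p$ dividing the index. For two natural
notions of good reduction we show that, apart from a possible rigid exception,
the universal cover stays \'etale and $p=2$. Thus classical and supersingular
Enriques surfaces have no analogue of these kinds in higher dimension. We then
construct smooth projective varieties in characteristic $2$ with two lifts to
the Witt vectors, both Enriques manifolds, one with Brauer group $\Z/2\Z$ and
the other with trivial Brauer group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Away from characteristic $2$, every Enriques surface has a K3 surface as an
\'etale double cover. Bombieri and Mumford \cite{BM76} discovered that in
characteristic $2$ the cover can be inseparable. It is a torsor under $\Z/2\Z$,
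$\mu_2$ or $\alpha_2$, and the surface is accordingly called singular,
classical or supersingular. All three kinds lift to characteristic zero
\cite{Liedtke}, and all the lifts lie in a single deformation family.

We show that in higher dimension the picture changes, both for the cover and
for the lifts.

\begin{defin}[\cite{OS}]
An \emph{Enriques manifold} is a quotient $T=X/G$ of a compact hyper-K\"ahler
manifold $X$ by a non-trivial finite group $G$ acting freely. Its \emph{index}
is $d=|G|$.
\end{defin}

Write $\dim T=2n$. The group $G$ is cyclic, $d$ divides $n+1$, and $G$ acts on
the symplectic form through a faithful character. Hence the canonical bundle
$\omega_T$ has order $d$, and the symplectic form descends to a generator of the
line $H^0(T,\Omega^2_T\otimes\omega_T)$. We call $T$ \emph{rigid} if it has no
non-trivial first order deformation. By the Lefschetz principle, these notions
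make sense over any field of characteristic zero.

\subsection{Known results}
The first examples were constructed in \cite{OS} and \cite{BNWS}. They have
index $2$, $3$ or $4$, and none of them is rigid. Frassineti, Rizzo, Tufo and
Verni \cite{FRTV} initiated the study of their Brauer groups. They observed that
$\Br(T)=H^3(T,\Z)_{\rm tors}$, so that this group is constant in complex
families. They also proved that $\Br(E_n)=\Z/2\Z$, where $n$ is odd and $E_n$ is
the quotient of the Hilbert scheme $S^{[n]}$ by an Enriques involution of the
K3 surface $S$.

Macr\`i and Mongardi \cite{MM} showed that an Enriques manifold of
$\mathrm{K3}^{[n]}$-type and prime index has index $2$, and deforms to the
quotient of a moduli space of twisted complexes on such a surface $S$. They also
showed that the moduli space of Enriques manifolds is disconnected.

We are not aware of earlier work on the reduction of these manifolds at primes
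dividing the index when $n\geq2$. Srivastava \cite{Sri} studied Hilbert schemes
of supersingular Enriques surfaces, but the natural lifts of these have
Calabi--Yau rather than hyper-K\"ahler covers.

\subsection{Main results}
Throughout, $R$ is a complete discrete valuation ring with fraction field $K$ of
characteristic $0$ and algebraically closed residue field $k$ of characteristic
$p>0$. A \emph{model} of a geometrically connected $K$-variety $Y$ is a smooth
projective $R$-scheme $\cY$ with generic fibre $Y$. Its special fibre is denoted
by $Y_k$.

\begin{defin}\label{def:models}
Let $\cT$ be a model of an Enriques manifold $T$ over $K$.
\begin{enumerate}
\item The model is \emph{symplectic} if a generator of the $R$-module
$H^0(\cT,\Omega^2_{\cT/R}\otimes\omega_{\cT/R})$ is everywhere non-degenerate.
\item The \emph{covering map has good reduction} over $\cT$ if there is a
morphism $\cX\to\cT$ whose geometric generic fibre is the universal cover, where
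$\cX$ is a smooth proper algebraic space over $R$ with projective special fibre.
The morphism is not required to be finite or separable.
\end{enumerate}
\end{defin}

For surfaces, neither condition forces the cover to stay \'etale. Every model of
an Enriques surface is symplectic, and classical Enriques surfaces lift to the
ring of Witt vectors $W(k)$ \cite{Liedtke}. By simultaneous resolution
\cite{Artin}, the second condition holds after a finite extension of $K$
whenever the canonical cover of the special fibre has only rational double
points. This is the case for general classical and supersingular surfaces.

\begin{thmA}
Let $T$ be an Enriques manifold over $K$ of dimension at least $4$ and of index
$d$ divisible by $p$. Let $\cT$ be a model of $T$, and assume one of the
following:
\begin{enumerate}
\item[\rm(i)] the covering map has good reduction over $\cT$, and $T$ is not a
rigid manifold of index $3$, $4$ or $6$;
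\item[\rm(ii)] $R=W(k)$ and $\cT$ is symplectic.
\end{enumerate}
Then the universal cover extends to a finite \'etale cover of $\cT$, and
\[p=2,\qquad d\equiv2\pmod 4.\]
\end{thmA}

No assumption is made on the deformation type of the universal cover. In
particular, the manifolds of index $3$ and $4$ of \cite{OS,BNWS} have no such
model at $3$ and at $2$, respectively. Moreover, a non-rigid Enriques manifold
over a number field whose covering map has good reduction at every prime must
have index $2$.

The case $p=d=2$ does occur, and there the special fibre does not determine the
Brauer group of the generic fibre.

\begin{thmB}
Let $n\geq3$ be odd and let $k=\overline{\F}_2$. There exist Enriques manifolds
$T$ and $T'$ of dimension $2n$, index $2$ and $\mathrm{K3}^{[n]}$-type which have
symplectic models over $W(k)$ with the same special fibre, and which satisfy
\[\Br(T_\C)=\Z/2\Z,\qquad \Br(T'_\C)=0.\]
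\end{thmB}

So two families of Enriques manifolds that are not homotopy equivalent meet in
characteristic $2$. Their common special fibre is a symplectic variety with
obstructed polarized deformations (Corollary \ref{cor:obstructed}). Varieties
with topologically different lifts are known to exist, see for instance
\cite{Li}. What is new here is that this happens within the moduli of Enriques
manifolds.

The manifold $T'$ is built from twisted sheaves, as in \cite{MM}. We twist by a
Brauer class that vanishes on the special fibre. Deforming a moduli space by
such a class is an idea that we take from the work of Bragg and Lieblich
\cite{BL} on supersingular K3 surfaces.

Theorem A does not cover every smooth model. We do not know whether its
conclusion holds when neither (i) nor (ii) is assumed, for instance for a
symplectic model over a ramified base. Nor do we know whether the rigid exception
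in (i) occurs.

\section{Cohomological preliminaries}

\subsection{The Cartan--Leray spectral sequence}
Let $T=X/G$ be a complex Enriques manifold. We shall use Verbitsky's theorem
\cite{Ver} that the cup product
\begin{equation}\label{eq:verb}
\Sym^2H^2(X,\Q)\longrightarrow H^4(X,\Q)
\end{equation}
is injective when $n\geq2$. Let $\chi$ be the character of $G$ on $H^{2,0}(X)$.
Contraction with the symplectic form identifies the space of first order
deformations of $T$ with the $\chi$-eigenspace of $H^{1,1}(X)$.

As in \cite[Section 3]{FRTV}, we compute Brauer groups with the spectral sequence
\[E_2^{a,b}=H^a(G,H^b(X,\Z))\Longrightarrow H^{a+b}(T,\Z).\]

\begin{prop}\label{prop:CL}
Assume that $d=2$ and $H^3(X,\Z)=0$. Let $x\in H^1(T,\Z/2\Z)$ be the class of the
cover. If $x^3=0$, there is an exact sequence
\[0\longrightarrow\Br(T)\longrightarrow H^1(G,H^2(X,\Z))\longrightarrow
\Z/2\Z\longrightarrow0.\]
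\end{prop}

\begin{proof}
The rows $b=1$ and $b=3$ vanish, and $H^3(G,\Z)=0$. So $H^3(T,\Z)$ is the kernel
of
\[d_3\colon H^1(G,H^2(X,\Z))\longrightarrow H^4(G,\Z)=\Z/2\Z.\]
This kernel is finite, hence equal to $\Br(T)$. The cokernel of $d_3$ injects
into $H^4(T,\Z)$. The generator of $H^4(G,\Z)$ is the integral Bockstein of the
generator of $H^3(G,\Z/2\Z)$, so its image in $H^4(T,\Z)$ is the Bockstein of
$x^3=0$. Therefore $d_3$ is surjective.
\end{proof}

\subsection{Cohomology with $p$-adic coefficients}
Let $Y$ be a smooth projective variety over $k$. We recall three facts.

First, the Artin--Schreier sequence gives injections
\begin{equation}\label{eq:AS}
H^i_{\text{\'et}}(Y,\Z/p\Z)\hookrightarrow H^i(Y,\cO_Y).
\end{equation}

Second, put $\chi_p(Y)=\sum_i(-1)^i\dim H^i_{\text{\'et}}(Y,\Q_p)$. If a
$p$-group $P$ acts freely on $Y$, then a theorem of Crew \cite[\S1]{Crew} states
that
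\begin{equation}\label{eq:crew}
\chi_p(Y)=|P|\,\chi_p(Y/P).
\end{equation}

Third, if $Y$ is the special fibre of a model of $X$, then
\begin{equation}\label{eq:newton}
\dim H^i_{\text{\'et}}(Y,\Q_p)\leq h^i(X,\cO_X).
\end{equation}
Indeed, the left-hand side is the multiplicity of the slope $0$ in crystalline
cohomology. By the crystalline comparison theorem \cite{Fal}, the Newton polygon
lies above the Hodge polygon of the generic fibre.

\section{Reduction at primes dividing the index}

Theorem A is the combination of Proposition \ref{prop:etale} with Theorems
\ref{thm:cover} and \ref{thm:sympl}.

\subsection{\'Etale covers}
We begin with the separable case, where we follow Crew's treatment of singular
Enriques surfaces \cite{Crew}.

\begin{prop}\label{prop:etale}
Let $\cT$ be a model of an Enriques manifold of index $d$ divisible by $p$. If
the universal cover extends to a finite \'etale cover $\cX\to\cT$, then $p=2$ and
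$d\equiv2\pmod4$.
\end{prop}

\begin{proof}
The group $G$ acts freely on $X_k$. By \eqref{eq:newton}, the space
$H^i_{\text{\'et}}(X_k,\Q_p)$ is zero for $i$ odd and has dimension at most $1$
for $i$ even. In particular $\chi_p(X_k)\geq1$.

Let $P\subseteq G$ be the subgroup of order $p$, and suppose that $p$ is odd or
that $4$ divides $d$. Then every character $G\to\Q_p^\times$ is trivial on $P$.
For $p$ odd, this holds because $\Q_p^\times$ has no element of order $p$. For
$p=2$, the generator of $P$ is a square in $G$, and the only roots of unity in
$\Q_2$ are $\pm1$.

Thus $P$ acts trivially on $H^*_{\text{\'et}}(X_k,\Q_p)$, and
$\chi_p(X_k/P)=\chi_p(X_k)\neq0$. This contradicts \eqref{eq:crew}.
\end{proof}

\subsection{Reduction of the covering map}
We now show that inseparable reduction would create many relations between
products of degree two classes, which \eqref{eq:verb} forbids. Let $\ell\neq p$
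be a prime. We omit Tate twists.

\begin{lem}\label{lem:insep}
Let $\rho\colon V\to B$ be a surjective morphism of smooth projective varieties
over $k$ which induces a finite purely inseparable extension of function fields.
Then
\[N\coloneqq\Ker\bigl(\rho_*\colon H^2(V,\Q_\ell)\to H^2(B,\Q_\ell)\bigr)\]
is a sum of subspaces $N_1,\dots,N_s$ such that $\rho_*(N_i\cdot N_j)=0$ for
$i\neq j$, and $\rho_*(N_j\cdot N_j)$ spans a subspace of dimension at most $1$
of $H^4(B,\Q_\ell)$.
\end{lem}

\begin{proof}
Let $\Sigma\subseteq B$ be the locus over which the fibres have positive
dimension. It is closed of codimension at least $2$. Put
$B^\circ=B\smallsetminus\Sigma$ and $V^\circ=\rho^{-1}(B^\circ)$. The finite
morphism $V^\circ\to B^\circ$ is a universal homeomorphism, so
\[H^2(B,\Q_\ell)\simeq H^2(B^\circ,\Q_\ell)\simeq H^2(V^\circ,\Q_\ell).\]
Hence $H^2(V,\Q_\ell)$ is spanned by $\rho^*H^2(B,\Q_\ell)$ and the classes of
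the prime divisors $D\subseteq\rho^{-1}(\Sigma)$. Since $\rho_*[D]=0$ and
$\rho_*\rho^*=\deg\rho$, these divisor classes span $N$.

Let $Z_1,\dots,Z_s$ be the distinct images of these divisors, and let $N_j$ be
spanned by those with image $Z_j$. If $\rho(D)=Z_i$ and $\rho(D')=Z_j$, then
$\rho_*(D\cdot D')$ is represented by a cycle of codimension $2$ supported on
$Z_i\cap Z_j$. For $i\neq j$ this set has codimension at least $3$, so the cycle
is zero. For $i=j$ the cycle is zero or a multiple of $Z_j$.
\end{proof}

\begin{thm}\label{thm:cover}
Let $\cT$ be a model of an Enriques manifold $T$ of dimension at least $4$, and
assume that the covering map has good reduction over $\cT$. Then either the
universal cover extends to a finite \'etale cover of $\cT$, or $T$ is rigid and
$d\in\{3,4,6\}$.
\end{thm}

\begin{proof}
Let $\cX\to\cT$ be as in Definition \ref{def:models}, with generic fibre $X\to T$
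and Stein factorization $\cX\to\cY\to\cT$. We want to show that $\cY\to\cT$ is
\'etale. This can be checked after a finite extension of $K$, so we assume that
$G$ acts on $X$. It then acts on $\cY$, which is the normalization of $\cT$
in $X$.

\emph{Step 1: the inertia group.}
The map $X_k\to T_k$ is surjective, hence generically finite. So the special
fibre of $\cY$ is irreducible, and $\cX\to\cY$ is an isomorphism over its generic
point. Let $I\subseteq G$ be the inertia group of that point.

The normal scheme $\cT'=\cY/I$ is finite over $\cT$ and \'etale over it in
codimension $1$. By purity of the branch locus it is \'etale over $\cT$, and so
it is a model of $X/I$. On special fibres, the morphism
$\rho\colon\cX\to\cT'$ induces a purely inseparable extension of function fields.
If $I$ is trivial we are done, so we assume that it is not.

\emph{Step 2: invariant bilinear forms.}
By smooth and proper base change, the conclusion of Lemma \ref{lem:insep} holds
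for the geometric generic fibre of $\rho$. There we have
$\rho^*\rho_*=\sum_{h\in I}h^*$. So $N$ is the sum of the non-trivial isotypic
components of $I$ in $H^2(X_{\overline K},\Q_\ell)$.

An $I$-invariant symmetric bilinear form $b$ on $N$ factors through the averaging
map $\Sym^2N\to(\Sym^2N)^I$. Since \eqref{eq:verb} is injective, it follows that
\[b(a,a')=\lambda\bigl(\rho_*(a\cdot a')\bigr)\]
for some linear form $\lambda$. Therefore the subspaces $N_j$ are pairwise
orthogonal for every such $b$, and for each $j$ the restrictions of all such $b$
to $N_j$ span a space of dimension at most $1$.

One such form is the restriction $q$ of the Beauville--Bogomolov--Fujiki form,
which is non-degenerate on $N$. So $N$ is the orthogonal direct sum of the $N_j$,
and every $b$ is a multiple of $q$ on each $N_j$. Taking
$b=q(\varphi\,\cdot\,,\cdot)$, we obtain:
\begin{enumerate}
\item[$(*)$] every $I$-equivariant and $q$-self-adjoint endomorphism $\varphi$ of
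$N$ acts on each $N_j$ as multiplication by an element of $\Q_\ell$.
\end{enumerate}

\emph{Step 3: consequences of $(*)$.}
The endomorphisms in $(*)$ commute with one another, and this remains true over
$\overline\Q_\ell$. Let $\psi$ be a non-trivial character of $I$, with eigenspace
$N_\psi$. If $\psi^2\neq1$, every endomorphism of $N_\psi$ extends to an
equivariant self-adjoint endomorphism, acting on $N_{\psi^{-1}}$ by the adjoint.
If $\psi^2=1$, every self-adjoint endomorphism of $N_\psi$ extends. In both cases
commutativity forces
\begin{equation}\label{eq:mult}
\dim N_\psi\leq1.
\end{equation}

Let $h$ generate $I$. Then $\zeta=\chi(h)$ is a root of unity of order $|I|$.
Applying $(*)$ to $h^*+(h^*)^{-1}$ shows that $\Q(\zeta+\zeta^{-1})$ embeds in
$\Q_\ell$. This holds for every $\ell\neq p$, so $\zeta+\zeta^{-1}$ is rational
and $|I|\in\{2,3,4,6\}$.

We now pass to complex cohomology. By \eqref{eq:mult}, the eigenspace of
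$\chi|_I$ is the line $H^{2,0}(X)$. So $\chi$ does not occur in $H^{1,1}(X)$, and
$T$ is rigid. Also $|I|\neq2$, since otherwise $H^{0,2}(X)$ would lie in the same
eigenspace. Hence $I$ has exactly two faithful characters.

Finally, $H^2(X,\C)$ is defined over $\Q$, so it contains every faithful
character of $G$. Each of these restricts to a faithful character of $I$. By
\eqref{eq:mult}, the group $G$ has at most two faithful characters, and so
$d\in\{3,4,6\}$.
\end{proof}

\subsection{Symplectic models}
In this subsection $R=W=W(k)$. Let $L$ be a line bundle of order $p$ on a model
$\cY$. Choose a trivialization $t$ of $L^{\otimes p}$ and local generators $s_i$
of $L$, and write $s_i^{p}=f_it$.

\begin{lem}\label{lem:dlog}
If $\dlog f_i\equiv0\pmod p$ for all $i$, then $p=2$ and $L$ is trivialized by a
finite \'etale double cover of $\cY$.
\end{lem}

\begin{proof}
Since $Y_k$ is smooth, the hypothesis means that $f_i=g_i^p$ on $Y_k$ for some
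units $g_i$. The sections $s_i/g_i$ of $L|_{Y_k}$ have the same $p$-th power, so
they glue to a trivialization.

Replace the $s_i$ by local lifts of this trivialization. Then $s_i=c_{ij}s_j$
with $c_{ij}\equiv1\pmod p$, and $f_i=c_{ij}^pf_j\equiv f_j\pmod{p^2}$. The $f_i$
therefore define a global function modulo $p^2$, which is constant. After
rescaling $t$, we have $f_i\equiv1\pmod{p^2}$.

Suppose that $p$ is odd. On the $p$-adic completion of $\cY$, each $f_i$ has a
$p$-th root congruent to $1$ modulo $p$. Dividing $s_i$ by this root, we get
$c_{ij}^p=1$. As the group $1+p\widehat\cO$ is torsion free, $c_{ij}=1$. By
Grothendieck's existence theorem $L$ is trivial, which is a contradiction.

So $p=2$ and $f_i=1+4b_i$. The substitution $z=1+2w$ turns the equation $z^2=f_i$
into $w^2+w=b_i$. Thus the normalization of $\cY$ in the double cover defined by
$(L,t)$ is \'etale. The pull-back of $L$ to this cover is trivial on the generic
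fibre, hence trivial.
\end{proof}

\begin{thm}\label{thm:sympl}
Let $\cT$ be a symplectic model over $W$ of an Enriques manifold of dimension at
least $4$. Then the universal cover extends to a finite \'etale cover of $\cT$.
\end{thm}

\begin{proof}
Since $\Pic(\cT)=\Pic(T)$, the bundle $\omega=\omega_{\cT/W}$ has order $d$. Fix
a trivialization $t$ of $\omega^{\otimes d}$. If $p\nmid d$, the associated
cyclic cover is \'etale and we are done. We assume $p\mid d$ and argue by
induction on $d$.

Let $s$ be a local generator of $\omega$ and write $s^d=ft$. Write the
non-degenerate twisted form locally as $\tau\otimes s$. The universal cover is
locally given by $z^d=f$, and its symplectic form is $z\tau$. This form is
closed, so on the generic fibre
\[\theta\wedge\tau=-\mathrm d\tau,\qquad\text{where }\theta=\tfrac1d\dlog f.\]

Over any field, a $2$-form whose wedge product with some non-zero $1$-form
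vanishes has rank at most $2$. Since $\tau$ has rank $2n\geq4$ at every point,
the map $\wedge\,\tau\colon\Omega^1_{\cT/W}\to\Omega^3_{\cT/W}$ is locally split
injective. The form $\mathrm d\tau$ is integral, and hence so is $\theta$. In
particular $\dlog f\equiv0\pmod p$.

Lemma \ref{lem:dlog} now applies to $L=\omega^{\otimes d/p}$. It gives $p=2$ and
an \'etale double cover of $\cT$. This cover is either a model of the universal
cover, or a symplectic model of an Enriques manifold of index $d/2$. We conclude
by induction.
\end{proof}

\section{A symplectic variety with two lifts}\label{sec:lifts}

From now on $k=\overline\F_2$ and $W=W(k)$, and we fix an embedding
$W\hookrightarrow\C$. We fix an odd integer $n\geq3$ and set
\[r=n-1,\qquad v=(r,0,-1).\]
The Mukai vector $v$ has square $2n-2$. A sheaf with this Mukai vector has even
rank $r$ and odd Euler characteristic $r-1$.

Let $\cS$ be a projective K3 surface over $W$ with a free action of
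$G=\langle\iota\rangle\simeq\Z/2\Z$. Such surfaces exist. Indeed,
\cite[\S3]{BM76} provides a smooth intersection of three quadrics in $\P^5_k$,
with equations invariant under $(x_0,x_1,x_2)\leftrightarrow(y_0,y_1,y_2)$, on
which this involution is free. The equations lift to invariant quadrics over $W$.
We write $S=\cS_\C$.

\subsection{The twisting class}
By \cite[\S5]{Bea}, we have
\[H^2(S,\Z)=\Gamma\oplus\Gamma\oplus U,\qquad \iota^*(a,a',b)=(a',a,-b).\]
Here $\Gamma$ is an even lattice of rank $10$, and $U$ is a hyperbolic plane with
standard basis $e,f$. By \cite[Proposition 5.3]{Bea}, the classes in
$H^2(S,\Z/2\Z)$ pulled back from $S/G$ are those of the form $(a,a,b)$ with
$b\in\{0,e+f\}$.

\begin{lem}\label{lem:u}
Possibly after exchanging $e$ and $f$, there is a class
$u\in H^2_{\text{\'et}}(\cS,\Z/2\Z)^G$ whose restriction to $S$ is the reduction
of $(a,a,e)$ for some $a\in\Gamma$.
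\end{lem}

\begin{proof}
By \eqref{eq:AS}, the groups $H^1(S_k,\Z/2\Z)$ and $H^3(S_k/G,\Z/2\Z)$ vanish.
So the differential
\[d_3\colon H^2(S_k,\Z/2\Z)^G\longrightarrow H^3(G,\Z/2\Z)\]
of the Cartan--Leray spectral sequence is surjective. Choose $u$ with
$d_3(u)\neq0$, and extend it to $\cS$ by proper base change.

By functoriality $d_3(u|_S)\neq0$. Thus $u|_S$ is invariant, but it is not pulled
back from $S/G$. It is therefore of the form $(a,a,e)$ or $(a,a,f)$.
\end{proof}

Let $\eps\in\{0,u\}$, and represent it by an \'etale \v Cech cocycle
$(\eps_{ijl})$ with values in $\Z/2\Z$. By an \emph{$\eps$-twisted sheaf} we mean
a sheaf twisted by the cocycle of units $(-1)^{\eps_{ijl}}$. We shall use the
following properties.
\begin{enumerate}
\item Over $k$ this cocycle equals $1$, so twisted sheaves are ordinary sheaves.
\item The dual of a twisted sheaf is twisted. The tensor product of two twisted
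sheaves is untwisted, and so is the determinant of a twisted sheaf of even rank.
\item Since $\iota^*\eps$ is cohomologous to $\eps$ with coefficients in
$\Z/2\Z$, pull-back by $\iota$ gives an autoequivalence $\Phi$ of the category of
twisted sheaves, equal to $\iota^*$ over $k$. Its square is the twist by a class
in $H^1(\cS,\Z/2\Z)=0$, so $\Phi^2\simeq\mathrm{Id}$.
\end{enumerate}

For a twisted sheaf $F$ of positive rank on a geometric fibre, let $\ch(F)$ be
the square root of $\ch(F\otimes^LF)$ with positive rank. Its \emph{Mukai vector}
is $\ch(F)\sqrt{\mathrm{td}}$. This rational class is constant in flat families,
it is the usual Mukai vector over $k$, and $\ch(\Phi F)=\iota^*\ch(F)$.

Put $B=0$ if $\eps=0$, and $B=\frac12(a,a,e)$ if $\eps=u$. With our
normalization, the twisted Mukai lattice of \cite{HS} is
\[\Lambda^\eps=\exp(B)\cdot H^*(S,\Z)\subseteq H^*(S,\Q).\]
It carries the usual Mukai pairing and Hodge structure, and $G$ acts on it by
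$\iota^*$.

\begin{lem}\label{lem:lattice}
The vector $v$ is a primitive element of $\Lambda^\eps$. Its orthogonal
complement $v^\perp\subseteq\Lambda^\eps$ satisfies
\[H^1(G,v^\perp)\simeq\begin{cases}(\Z/2\Z)^2&\text{if }\eps=0,\\
\Z/2\Z&\text{if }\eps=u.\end{cases}\]
\end{lem}

\begin{proof}
The number $B^2$ is $0$ or $a^2/2$, hence an integer. As $r$ is even, the vector
\[w=\exp(-B)\,v=\bigl(r,\,-rB,\,\tfrac r2B^2-1\bigr)\]
is integral. For $\eps=0$ we have $(w,1)=1$. For $\eps=u$ the integers
$(w,1)=1-\frac r2B^2$ and $(w,f)=-\frac r2$ are coprime. In both cases $v$ is
primitive, and pairing with $v$ gives an exact sequence of $G$-modules
$0\to v^\perp\to\Lambda^\eps\to\Z\to0$. It induces an exact sequence
\[(\Lambda^\eps)^G\longrightarrow\Z\longrightarrow H^1(G,v^\perp)
\longrightarrow H^1(G,\Lambda^\eps)\longrightarrow0.\]

For $\eps=0$, the first map is surjective and $H^1(G,\Lambda^0)=U/2U$.

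For $\eps=u$, we have $\iota^*B=B-e$. So $\exp(-B)$ identifies $\Lambda^u$ with
$H^*(S,\Z)$, on which the generator of $G$ acts by $g=\exp(-e)\circ\iota^*$. This
involution exchanges the two copies of $\Gamma$, and
\[g(1)=1-e,\qquad g(f)=[\mathrm{pt}]-f.\]
The vectors $1,g(1),f,g(f)$ form a basis of $H^0\oplus U\oplus H^4$, so
$\Lambda^u$ is a free $\Z[G]$-module. Therefore $H^1(G,\Lambda^u)=0$ and
$(\Lambda^u)^G=(1+\iota^*)\Lambda^u$. The image of this last group in $\Z$ is
$2\Z$.
\end{proof}

\subsection{The moduli spaces}
Fix a $\iota$-invariant ample line bundle $H$ on $\cS$. Let $M_k$ be the moduli
space of Gieseker semistable sheaves on $S_k$ with Mukai vector $v$. The rank and
the Euler characteristic are coprime, so all these sheaves are stable.

By Gabber's theorem \cite{dJ}, there is a non-zero locally free $\eps$-twisted
sheaf $V$ on $\cS$. Replacing $V$ by $V\oplus V^\vee$ and then by
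$V\oplus\Phi V$, we may assume that $c_1(V)=0$ and $\Phi V\simeq V$. We define
stability of twisted sheaves using the polynomial
$\chi(F\otimes V^\vee\otimes H^m)$. Over $k$ this polynomial equals
\[\rk(V)\,\chi(F\otimes H^m)+\rk(F)\ch_2(V),\]
so there it gives Gieseker stability.

Twisted sheaves are the same as modules over the Azumaya algebra
$\mathcal End(V)$. Semistable ones with fixed Hilbert polynomial therefore have a
quasi-projective moduli scheme over $W$, whose stable locus commutes with base
change \cite[Theorem 1.1]{Langer}. This scheme is proper by Langton's argument,
see \cite[\S2.3.3]{Lieblich}. Let $\cM^\eps$ be the open and closed subscheme on
which the Mukai vector is $v$.

The strictly semistable locus of $\cM^\eps$ is closed and misses the special
fibre, so it is empty. Hence $\cM^0$ and $\cM^u$ are projective $W$-schemes with
the same special fibre $M_k$. The functor $\Phi$ defines an action of $G$ on
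each of them, and both actions restrict to $F\mapsto\iota^*F$ on $M_k$.

\begin{prop}\label{prop:moduli}
The scheme $\cM^\eps$ is smooth over $W$, and $G$ acts freely on it. The complex
fibre $X^\eps$ is a hyper-K\"ahler manifold of $\mathrm{K3}^{[n]}$-type, and
$H^2(X^\eps,\Z)\simeq v^\perp$ as $G$-modules.
\end{prop}

\begin{proof}
Let $F\in M_k$, and let $F_A$ be a twisted deformation of $F$ over an Artinian
local $W$-algebra $A$. The trace $\Ext^2(F,F)\to H^2(S_k,\cO)$ is Serre dual to
$k\to\mathrm{End}(F)$, so it is an isomorphism. It takes the obstruction to
extending $F_A$ across a small extension of $A$ to the obstruction to extending
$\det F_A$, see \cite[\S4.5]{HL} and \cite[\S2.2]{Lieblich}.

As $r$ is even, $\det F_A$ is an untwisted line bundle. It is trivial on $S_k$,
and $H^1(S_k,\cO)=0$, so it is trivial and extends. Thus $\cM^\eps$ is smooth
along its special fibre, and hence everywhere by properness.

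Suppose that $F\in M_k$ satisfies $\iota^*F\simeq F$. Since $F$ is simple and $k$
is algebraically closed, the isomorphism can be rescaled to a $G$-linearization.
Then $F$ descends along the \'etale double cover $S_k\to S_k/G$, so $\chi(F)$ is
even by Riemann--Roch. This contradicts $\chi(F)=r-1$. So the fixed locus misses
the special fibre, and it is empty by properness.

The variety $X^\eps$ is a moduli space of twisted Gieseker semistable sheaves,
all of them stable. It is therefore a moduli space of Bridgeland stable objects
for a generic stability condition \cite[\S6]{BMa}. For a primitive vector $v$ of
square $2n-2>0$, such a space is a non-empty hyper-K\"ahler manifold of
$\mathrm{K3}^{[n]}$-type, and the Mukai homomorphism
$v^\perp\to H^2(X^\eps,\Z)$ is an isomorphism; see \cite{Yos} and
\cite[Theorems 2.15 and 3.6]{BMb}. This homomorphism is defined by the Chern
character of a quasi-universal family, and it does not depend on the choice of
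that family. It is equivariant because $\ch\circ\,\Phi=\iota^*\circ\ch$.
\end{proof}

We set
\[\cT^\eps=\cM^\eps/G,\qquad T^\eps=X^\eps/G,\qquad T_k=M_k/G.\]
The schemes $\cT^0$ and $\cT^u$ are models of Enriques manifolds of dimension
$2n$ and index $2$, and both have special fibre $T_k$.

Both models are symplectic. Indeed, Serre duality gives a perfect pairing on the
relative tangent bundle of $\cM^\eps$, with values in $H^2(\cS,\cO)\simeq W$. It
is alternating on the generic fibre \cite{Mukai}, hence everywhere. It is
anti-invariant under $G$, so it descends to a non-degenerate form with values in
the line bundle attached to the sign character. As $n$ is odd, this line bundle
is $\omega_{\cT^\eps/W}$. The sign character is trivial over $k$, so $T_k$
carries an ordinary symplectic form.

\section{Brauer groups of the two lifts}

To apply Proposition \ref{prop:CL}, we need the vanishing of $x^3$. We prove it
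on the special fibre, which treats the two lifts at once.

\begin{lem}\label{lem:cube}
The class $x\in H^1(T_k,\Z/2\Z)$ of the cover $M_k\to T_k$ satisfies $x^3=0$.
\end{lem}

\begin{proof}
Since $r$ and $r-1$ are coprime, there is a universal sheaf $\cE$ on
$S_k\times M_k$ \cite[\S4.6]{HL}. We first make it equivariant. Let $g$ be the
involution of $M_k$, and put $\gamma=\iota\times g$. By universality,
$\gamma^*\cE\simeq\cE\otimes L$ for some $L\in\Pic(M_k)$. Applying $\gamma^*$
again gives $g^*L\simeq L^{-1}$.

Let $D$ be the determinant of the derived push-forward of $\cE$ to $M_k$. Then
$g^*D\simeq D\otimes L^{r-1}$, and it follows that the sheaf
$\cE\otimes D\otimes L^{r/2}$ is invariant under $\gamma$. It is simple, so it
admits a linearization. It therefore descends to a sheaf $\cE'$ on
\[Y=(S_k\times M_k)/G.\]

Let $h\colon Y\to T_k$ be the projection. The perfect complex $C=Rh_*\cE'$ has
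rank $r-1$, so the composition
\[\cO_{T_k}\longrightarrow Rh_*\cO_Y\longrightarrow R\mathcal Hom(C,C)
\xrightarrow{\ \mathrm{tr}\ }\cO_{T_k}\]
is multiplication by $r-1$, which is $1$ in $k$. Thus $h^*$ is injective on
$H^3(T_k,\cO)$. By \eqref{eq:AS}, it is also injective on $H^3(T_k,\Z/2\Z)$.

The class $h^*x$ corresponds to the cover $S_k\times M_k\to Y$, so it is pulled
back from the surface $S_k/G$. Since $H^3(S_k/G,\Z/2\Z)=0$, we get $h^*x^3=0$,
and hence $x^3=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By proper base change, $H^*(\cT^\eps,\Z/2\Z)=H^*(T_k,\Z/2\Z)$. So Lemma
\ref{lem:cube} gives $x^3=0$ on $\cT^\eps$, and by restriction on $T^\eps$.

Manifolds of $\mathrm{K3}^{[n]}$-type have $H^3(X,\Z)=0$ by \cite{Markman}.
Propositions \ref{prop:CL} and \ref{prop:moduli} then give exact sequences
\[0\longrightarrow\Br(T^\eps)\longrightarrow H^1(G,v^\perp)\longrightarrow
\Z/2\Z\longrightarrow0.\]
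By Lemma \ref{lem:lattice}, we obtain $\Br(T^0)=\Z/2\Z$ and $\Br(T^u)=0$. The
generic fibres of $\cT^0$ and $\cT^u$ are the required manifolds.
\end{proof}

\begin{cor}\label{cor:obstructed}
The symplectic variety $T_k$ has an ample line bundle $L$ with the following
property: if $A$ is the versal deformation ring of $(T_k,L)$ over $W$, then
$\Spec A[1/2]$ is disconnected. In particular, the deformations of $(T_k,L)$ are
obstructed.
\end{cor}

\begin{proof}
Restrict an ample line bundle from $\cT^0$ to $T_k$. Since $H^2(T^u,\cO)=0$, some
power $L$ of it also lifts to $\cT^u$ \cite[Theorem 3.8]{BO}. The versal
deformation of $(T_k,L)$ algebraizes to a smooth projective family over
$\Spec A$, and both $\cT^0$ and $\cT^u$ are pulled back from it.

On a connected component of $\Spec A[1/2]$, the groups $H^3(-,\Z_2)$ of the
geometric fibres are all isomorphic. For $T^0$ and $T^u$ their torsion subgroups
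are $\Z/2\Z$ and $0$. So the two lifts lie on different components.
\end{proof}

\end{document}
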